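\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\DeclareMathOperator{\meas}{meas}

\title[Squarefree integers and real powers]{On a problem of Erd\H{o}s concerning squarefree integers and real powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Squarefree integers, additive complements, real powers, metric number theory, entropy, arithmetic Kakeya problem}
\subjclass[2020]{11B13, 11N25, 11K60, 11B30}

\begin{document}

\begin{abstract}
A conjecture of Erd\H{o}s states that each large odd integer exceeds some power of two by a squarefree integer. We prove the corresponding assertion for almost every geometric progression. For almost every pair $(\xi,a)$ with $\xi>0$ and $a>1$, every sufficiently large integer $n$ has $\gg\log n$ representations
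$$
n=q+\lfloor \xi a^m\rfloor,\qquad q\text{ squarefree}.
$$

We also treat the sequence $\lfloor a^m\rfloor$, for which only results of density one were known. For almost every $a>1$, every sufficiently large integer is the sum of a squarefree integer and at most three terms of this sequence. With a single term there are $O(x^{7/24+\varepsilon})$ exceptions up to $x$, and only finitely many if cubefree integers are allowed. The proof for three terms compares entropies at several scales and uses an arithmetic Kakeya inequality of Katz and Tao.
\end{abstract}

\maketitle

\section{Introduction}

In his 1950 paper on Romanoff's theorem, Erd\H{o}s \cite{Erdos1950} found an arithmetic progression of odd integers which avoids all sums of a prime and a power of two. He expected the obstruction to disappear when the primes are replaced by the squarefree integers, so that all large odd integers should have the form $q+2^m$ with $q$ squarefree. This is Problem 11 in \cite{Bloom}, and Hercher \cite{Hercher} has checked it up to $2^{50}$.

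The known theoretical results allow infinitely many exceptions. Granville and Soundararajan \cite{GS} bounded the number of odd exceptions up to $x$ by $O(x/\log x)$ under a hypothesis on Wieferich primes. With $K$ powers of two and $K$ large, they obtained $O(x/(K2^K))$ unconditionally. An unpublished result of Elsholtz, Planitzer and Schlage-Puchta, reported in \cite{Ding}, gives $o(x)$ for some fixed $K$. For one power, Sun and Zhao \cite{SunZhao} proved that the bound $o(x)$ is equivalent to the absence of certain covering systems.

Ding \cite[Theorem 1.5]{Ding} introduced a metric form of the problem. For almost every real $a>1$, he showed that the numbers of integers up to $x$ not of the form $q+\lfloor a^m\rfloor$, and not of the form $q+\lfloor a^m\rfloor+\lfloor a^l\rfloor$, are respectively
\begin{equation}\label{eq-ding}
O\left(\frac{x(\log\log x)^{1+\varepsilon}}{\sqrt{\log x}}\right)
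\qquad\text{and}\qquad
O\left(\frac{x(\log\log x)^{1+\varepsilon}}{\log x}\right).
\end{equation}
The question of Erd\H{o}s, however, concerns all large integers. To our knowledge, no such conclusion was available in the metric setting, with any bounded number of terms.

For $\xi>0$ and $a>1$, put
$$
u_m=\lfloor \xi a^m\rfloor,\qquad
r_k(n)=\#\{m\ge1\mid n-u_m\text{ is positive and $k$-free}\}.
$$
Our first theorem shows that the assertion of Erd\H{o}s holds for almost every geometric progression.

\begin{theorem}\label{thm-one}
For almost every $(\xi,a)\in(0,\infty)\times(1,\infty)$, there is $c>0$ such that
$$
r_2(n)\ge c\log n
$$
for all sufficiently large $n$. In particular, every sufficiently large integer is the sum of a squarefree integer and a number $\lfloor \xi a^m\rfloor$.
\end{theorem}

The order $\log n$ is best possible, since only $O(\log n)$ terms are smaller than $n$. Some parameters have to be excluded. For $\xi=1$ and $a=4$, no multiple of $4$ is represented, however many terms are used.

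Theorem~\ref{thm-one} gives no information on a prescribed line, such as the line $\xi=1$ considered by Ding or the line $a=2$. On these lines we remove the exceptional set by allowing three terms.

\begin{theorem}\label{thm-three}
Fix $\xi>0$. For almost every $a>1$, every sufficiently large integer is the sum of a positive squarefree integer and one, two or three numbers $\lfloor \xi a^m\rfloor$, repetitions being allowed. The same holds for every fixed $a>1$ and almost every $\xi>0$.
\end{theorem}

For one term and a prescribed multiplier, we replace the logarithmic saving in \eqref{eq-ding} by a power of $x$, and we settle the cubefree problem.

\begin{theorem}\label{thm-fixed}
Fix $\xi>0$. For almost every $a>1$ and every $\varepsilon>0$,
$$
\#\{n\le x\mid r_2(n)=0\}\ll_{\xi,a,\varepsilon}x^{7/24+\varepsilon}.
$$
Moreover, $r_3(n)\gg_{\xi,a}\log n$ for all sufficiently large $n$.
\end{theorem}

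These theorems do not apply to an individual sequence, so the original problem remains open. We have also not been able to prove the following statement.

\begin{conjecture}
For almost every $a>1$, all sufficiently large integers have the form $q+\lfloor a^m\rfloor$ with $q$ squarefree.
\end{conjecture}

The main difficulty is that the sequences contain little randomness. As $a$ varies, the terms $\lfloor a^m\rfloor\le x$ form only about $x$ different sequences. One therefore cannot expect to bound the probability of failure for each $n\le x$ by less than $1/x$ and then sum over $n$. We first use the small terms to confine all possible exceptions to a set of about $x^{2/3}$ integers, which does not depend on the parameters. This count goes back to Mirsky's work on patterns of squarefree integers \cite{Mirsky}. For each remaining $n$, we then count the sequences for which $n$ is exceptional, one scale at a time, in the spirit of the argument of Erd\H{o}s \cite{Erdos1940} and Kahane \cite{Kahane} for Bernoulli convolutions. With two parameters, these sequences occupy a set of measure at most about $x^{-3/4}$, which proves Theorem~\ref{thm-one}.

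Theorem~\ref{thm-three} needs a different argument. If it failed, the set of possible exceptions would contain three term progressions with about $x$ different common differences. Such configurations were studied by Bourgain \cite{Bourgain} in the Kakeya problem, and an inequality of Katz and Tao \cite{KatzTao} shows that one of the terms takes at least about $x^{6/11}$ values. We show that any such excess over $x^{1/2}$ is accompanied by a deficit in intervals of a certain shorter length. The deficit forces a larger excess at a lower scale, and after three steps we reach a contradiction.

Section~\ref{sec-candidates} constructs the set of possible exceptions. Section~\ref{sec-one} contains the proofs of Theorems~\ref{thm-one} and~\ref{thm-fixed}, and Section~\ref{sec-three} that of Theorem~\ref{thm-three}.

\section{Preliminaries}

The letter $p$ denotes a prime, $\meas$ is Lebesgue measure, and $e(t)=\exp(2\pi it)$. We fix a small $\eta>0$ such that $1/\eta$ is an integer divisible by $1650$, and a rectangle
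$$
\Omega=[\xi_1,\xi_2]\times[A,B],\qquad 0<\xi_1<\xi_2,\quad A>1,\quad B=A^{1+\eta}.
$$
Countably many such rectangles cover all parameters. Implied constants may depend on $\Omega$ and $\eta$, except that \emph{the constants in $O(\eta)$ are absolute}. The number $x$ is a power of two, large in terms of all fixed quantities. Let $L$ be the largest integer, and $w$ the largest power of two, such that
$$
\xi_2B^L\le x/4,\qquad (1+\xi_2)(2B)^w\le x^{\eta^2}.
$$
Then $w<L$, $w\asymp L\asymp\log x$ and $A^L=x^{1+O(\eta)}$.

Put $v_m=\xi a^m$. A \emph{segment} is obtained from $\Omega$ by fixing one coordinate. We denote the other coordinate by $\tau$ and its range by $J$. On a segment, the derivative $v_m'$ is nondecreasing, and
\begin{equation}\label{eq-derivative}
A^m\ll v_m'\ll mB^m,\qquad v_l'\le A^{l-m}v_m'\quad(l<m).
\end{equation}

We use three results from the literature. The first is Koksma's metric theorem \cite[Ch.~1, Theorem 4.3]{KN}.

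\begin{lemma}\label{lem-koksma}
Let $f_1,f_2,\ldots$ be continuously differentiable on a compact interval. Suppose that there is $c>0$ such that $f_m'-f_l'$ is monotone and $|f_m'-f_l'|\ge c$ whenever $m\ne l$. Then $(f_m(\tau))$ is uniformly distributed modulo one for almost every $\tau$.
\end{lemma}

The second is a case of the spacing lemma of Fouvry and Iwaniec \cite[Lemma 1]{FI}.

\begin{lemma}\label{lem-FI}
Let $U,P\ge1$ and $\theta>0$. The number of integer solutions of $|r'/r-(b'/b)^2|<\theta$ with $U\le r,r'<2U$ and $P\le b,b'<2P$ is $O(UP\log(2UP)+\theta U^2P^2)$.
\end{lemma}

The third is the inequality of Katz and Tao \cite[Theorem 1.1]{KatzTao}, in the entropy form due to Ruzsa \cite{Ruzsa}. We write $\mathbf H$ for Shannon entropy.

\begin{lemma}\label{lem-KT}
Let $X$ and $Y$ be random integers taking finitely many values, not necessarily independent. Then
$$
\mathbf H(X-Y)\le\tfrac{11}{6}\max\{\mathbf H(X),\mathbf H(Y),\mathbf H(X+Y)\}.
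$$
\end{lemma}

We also need a standard estimate for short intervals. For $k=2$, the exponent is that of Roth \cite{Roth}.

\begin{lemma}\label{lem-short}
Let $k\in\{2,3\}$, $x<n\le2x$, $1\le H\le x/2$ and $P\ge1$. The number of integers in $[n-H,n]$ divisible by $b^k$ for some integer $b>P$ is
$O(HP^{1-k}+x^{1/(k+2)}\log x)$.
\end{lemma}

\begin{proof}
It suffices to show that there are $O(HM^{1-k}+x^{1/(k+2)})$ pairs $(b,c)$ with $M<b\le2M$ and $cb^k\in[n-H,n]$. Fixing either $b$ or $c$ gives the bound $O(HM^{1-k}+\min\{M,xM^{-k}\})$. We may therefore assume that
$$
H<M^k,\qquad x^{1/(k+2)}<M<x^{(k+1)/(k^2+2k)}.
$$
Each $b$ now has at most one $c$, and the fractional part of $n/b^k$ must be at most $HM^{-k}$. Put $\lambda=xM^{-k-2}<1$. For $r\ge1$, the second derivative test \cite[Theorem 2.2]{GK} gives
$$
\sum_{M<b\le2M}e(rn/b^k)\ll M(r\lambda)^{1/2}+(r\lambda)^{-1/2}.
$$
By the inequality of Erd\H{o}s and Tur\'an \cite[Ch.~2, Theorem 2.5]{KN} with $\lceil\lambda^{-1/3}\rceil$ frequencies, the number of pairs is $O(HM^{1-k}+M\lambda^{1/3}+\lambda^{-1/2})$. In the stated range, the last two terms are at most $x^{1/(k+2)}$.
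\end{proof}

\section{A small set containing the exceptions}\label{sec-candidates}

\subsection{Metric estimates for prime squares}

Fix a segment. The first lemma is a variant of \cite[Lemma 5.2]{Ding} and uses the same idea.

\begin{lemma}\label{lem-joint}
Let $1\le t\le3$ and $D\ge1$. Suppose that $m_1\ge D$ and $m_{i+1}-m_i\ge D$ for $i<t$. Uniformly in the modulus $q$ and the residues $r_i$,
$$
\meas\{\tau\in J\mid u_{m_i}\equiv r_i\pmod q\text{ for }1\le i\le t\}=|J|q^{-t}+O(A^{-D}).
$$
\end{lemma}

\begin{proof}
Put $m=m_t$ and $\psi(y)=\mathbf 1_{\lfloor y\rfloor\equiv r_t\ (\mathrm{mod}\ q)}-1/q$. This function has a primitive bounded by $1$. By the second mean value theorem, the integral of $\psi(v_m)$ over an interval with left endpoint $\alpha$ is at most $2/v_m'(\alpha)$ in absolute value.

Cut $J$ at the points where some $v_{m_i}$ with $i<t$ is an integer. For fixed $i$, the integral of $v_{m_i}'$ between consecutive such points is $1$. Since $1/v_m'$ is nonincreasing, its sum over these points is at most
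$$
\max_J\frac1{v_m'}+\int_J\frac{v_{m_i}'}{v_m'}\,\mathrm d\tau\ll A^{-D}.
$$
The left endpoint of $J$ also contributes $O(A^{-D})$. The first $t-1$ integer parts are constant on each piece. Hence the last congruence can be replaced by the factor $1/q$ with total error $O(A^{-D})$. Induction on $t$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem-large}
If $l$ is sufficiently large, $m>l$ and $P\ge1$, then
$$
\meas\{\tau\in J\mid p^2\text{ divides }u_m-u_l\text{ for some }p>P\}\ll1/P.
$$
\end{lemma}

\begin{proof}
The function $f=v_m-v_l$ satisfies $2\le f\ll f'$, and $f'$ is nondecreasing. The image of Lebesgue measure under $f$ therefore has a nonincreasing density on $f(J)$. Extend it to $[0,\min f]$ by its largest value. We obtain a nonincreasing function on $[0,\infty)$ with integral $O(1)$.

On the set in question, $f$ lies in the set $V$ of numbers within distance $1$ of a positive multiple of some $p^2$ with $p>P$. We have $\meas(V\cap[0,T])\ll T/P$ for all $T>0$. The lemma follows, since a nonnegative nonincreasing function is a superposition of indicators of intervals $[0,T]$.
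\end{proof}

Call $(\xi,a)$ \emph{regular} if, for all sufficiently large powers of two $W$, all integers $y$ and all finite sets $S$ of primes,
\begin{equation}\label{eq-regular}
\#\{m\le W\mid p^2\text{ divides }y-u_m\text{ for some }p\in S\}\le W/2+2|S|.
\end{equation}

\begin{proposition}\label{prop-regular}
Almost every point of each segment is regular.
\end{proposition}

\begin{proof}
Put $D=\lceil(\log W)^2\rceil$, and let $N_{p,r}$ count the $m\le W$ with $u_m\equiv r\pmod{p^2}$. Lemma~\ref{lem-joint} applies to all but $O(WD)$ pairs of exponents, so that $\int_J(N_{p,r}-W/p^2)^2\ll WD$. By Cauchy's inequality,
$$
F_1=\sum_{p\le W^{1/10}}\max_r|N_{p,r}-W/p^2|
\quad\text{satisfies}\quad
\int_JF_1\ll\sum_{p\le W^{1/10}}p\sqrt{WD}\ll W^{7/10}\sqrt D.
$$

Call a pair $D\le l<m\le W$ bad if $p^2\mid u_m-u_l$ for some $p>W^3$, or if $m-l<D$ and $p^2\mid u_m-u_l$ for some $p>W^{1/10}$. By Lemma~\ref{lem-large}, the number $F_2$ of bad pairs satisfies $\int_JF_2\ll W^{9/10}D$.

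For $W^{1/10}<p\le W^3$, let $T_p$ count the triples of exponents in $[D,W]$, at mutual distances at least $D$, whose terms are congruent modulo $p^2$. Lemma~\ref{lem-joint} gives $\int_JT_p\ll W^3p^{-4}$. By H\"older's inequality, $F_3=\sum_pT_p^{1/3}$ satisfies $\int_JF_3\ll W^{29/30}$. Markov's inequality and the lemma of Borel and Cantelli now show that, almost everywhere, $F_1+F_2+F_3=o(W)$ along powers of two.

The primes $p\le W^{1/10}$ account for at most $W\sum_pp^{-2}+F_1$ exponents in \eqref{eq-regular}. For the other primes, discard the exponents below $D$ and the larger member of each bad pair. A prime $p>W^3$ accounts for at most one remaining exponent. If a prime $W^{1/10}<p\le W^3$ accounts for $s$ of them, then $\binom s3\le T_p$, so that $s\le2+2T_p^{1/3}$. The left side of \eqref{eq-regular} is therefore at most
$$
W\sum_pp^{-2}+F_1+D+F_2+2F_3+2|S|.
$$
Since $\sum_pp^{-2}=0.452\ldots$, the proposition follows.
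\end{proof}

\subsection{Counting the possible exceptions}

\begin{lemma}\label{lem-distinct}
Let $(\xi,a)\in\Omega$ be regular, let $k\in\{2,3\}$ and $z_0$ be fixed, and let $x$ be sufficiently large. Suppose that $x/2\le y\le2x$ and $r_k(y)\le w/4$. Then there are a set $I\subset\{1,\ldots,w\}$ with $|I|\ge w/10$ and distinct primes $p_m>z_0$, $m\in I$, such that $p_m^k\mid y-u_m$ and the terms $u_m$, $m\in I$, are distinct.
\end{lemma}

\begin{proof}
For at least $3w/4$ exponents $m\le w$ we can choose a prime $p_m$ with $p_m^k\mid y-u_m$. By \eqref{eq-regular}, at least $w/8$ different primes are chosen. Keep one exponent for each. The remaining requirements exclude only a bounded number of exponents.
\end{proof}

Since $w\gg\log x$, any set of at least $w/20$ primes has product greater than $x$. Fix $z_0$ so that $\sum_{p>z_0}p^{-1-\eta}\le1/2$. For $1<Q_1\le Q_2\le x$, let $\mathcal C_k(Q_1,Q_2)$ be the set of positive integers $y\le2x$ for which there are a point of $\Omega$, a set $I\subset\{1,\ldots,w\}$ and distinct primes $p_m>z_0$ with
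$$
p_m^k\mid y-u_m\quad(m\in I),\qquad Q_1\le\prod_{m\in I}p_m\le Q_2.
$$

\begin{lemma}\label{lem-candidates}
We have $|\mathcal C_k(Q_1,Q_2)|\le x^{O(\eta)}(xQ_1^{1-k}+Q_2)$.
\end{lemma}

\begin{proof}
In the coordinates $(\log\xi,\log a)$, the points where some $v_m$ with $m\le w$ is an integer lie on $O(wB^w)$ lines. Hence $(u_1,\ldots,u_w)$ takes $x^{O(\eta)}$ values on $\Omega$. There are at most $2^w\le x^\eta$ sets $I$. Fix these data. By the Chinese remainder theorem, a tuple of primes with product $q$ gives at most
$$
2xq^{-k}+1\le q^{-1-\eta}x^\eta(2xQ_1^{1-k}+Q_2)
$$
integers $y$. The sum of $q^{-1-\eta}$ over all ordered tuples is at most $\sum_{t\ge1}2^{-t}=1$.
\end{proof}

\section{One integer part of a power}\label{sec-one}

\subsection{The parameters for which a given integer is exceptional}

Let $k\in\{2,3\}$ and $d\in\{1,2\}$. Put $\Omega_2=\Omega$, and let $\Omega_1$ be a segment on which $\xi$ is fixed. We use $d$ dimensional Lebesgue measure on $\Omega_d$.

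\begin{lemma}\label{lem-interpolation}
Let $w-1\le i\le m\le L$. Prescribe the values of $u_l$ for $d$ distinct exponents $l$, the smallest of which is $i$. On the corresponding subset of $\Omega_d$, the term $u_m$ lies in an interval of length $O(A^{(1+2\eta)(m-i)})$.
\end{lemma}

\begin{proof}
Let $v_l$ and $\tilde v_l$ belong to two points of this subset. The function $l\mapsto\log(\tilde v_l/v_l)$ is affine, and it vanishes at $0$ when $d=1$. At the prescribed exponents its absolute value is at most $2/v_i$. Hence
$$
|\log(\tilde v_m/v_m)|\le4(m-i+1)/v_i=o(1).
$$
It follows that $|\tilde v_m-v_m|\ll(m-i+1)B^{m-i}\ll A^{(1+2\eta)(m-i)}$.
\end{proof}

Let $\rho>0$, $R\in\mathbb N$ and $z\ge2$. For $x<n\le2x$, let $\mathcal E(n)$ be the set of points of $\Omega_d$ with the following property. For all but at most $\rho L$ exponents $m\le L$, there are an exponent $l\in(m-R,m]$ and a prime $p>z$ with $p^k\mid n-u_l$.

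\begin{proposition}\label{prop-measure}
There is $\rho=\rho(\Omega,\eta)>0$ such that, for every fixed $R$ and every sufficiently large fixed $z$,
$$
\meas\mathcal E(n)\le x^{-d\gamma_k+O(\eta)},\qquad \gamma_k=\frac{k^2-1}{k^2+2k},
$$
uniformly for $x<n\le2x$.
\end{proposition}

\begin{proof}
For integers $c\ge0$, put
$$
P_c=z^{(1+\eta)^c},\qquad j_c=\left\lceil\frac{k\log P_c}{\log A}\right\rceil.
$$
A prime has \emph{class} $c$ if it lies in $(P_c,P_c^{1+\eta}]$. Only the $O(\log\log x)$ classes with $P_c^k\le2x$ are relevant, and for these $A^{j_c}\ll x$. We have $\sum_c1/j_c\ll1/\log z$. For large $z$, the $j_c$ are distinct and exceed both $2R/\eta$ and $1/\rho$.

Fix a point of $\mathcal E(n)$. Say that $m$ has \emph{type} $c$ if there are $d$ distinct exponents $l\in(m-\eta j_c,m]$ for each of which $n-u_l$ is divisible by the $k$th power of a prime of class $c$. We claim that at most $2\rho L$ exponents $m\le L$ have no type.

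To each $l\le L$ for which some $p>z$ satisfies $p^k\mid n-u_l$, assign the class $c$ of one such prime. Call $l$ isolated if no exponent in $(l-\eta j_c/2,l)$ is assigned the same class. The number of isolated exponents is at most
$$
\sum_c\left(\frac{2L}{\eta j_c}+1\right)\le\frac{\rho L}{R}
$$
when $z$ and $x$ are large. If $(m-R,m]$ contains an assigned exponent which is not isolated, then $m$ has a type. This proves the claim.

We now descend from $L$. From an exponent $m$ without type we pass to $m-1$. Otherwise we pass to $m-j_c$, where $c$ is the least type of $m$. We stop when the next step would lead below $w$. There are at most $3\rho L$ steps. A descent is specified by the set of exponents visited and the type, if any, of the last one. If $\rho$ is small, there are at most $x^\eta$ descents. Fix one of them. We count the possible values of
$$
\sigma_m=(u_{m-d+1},\ldots,u_m)
$$
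along it, beginning at the bottom.

Let $m$ be the last exponent. If $m=w$, or if $m$ has type $c$ and $m-\eta j_c<w$, then $\sigma_m$ has $x^{O(\eta)}$ possible values. Otherwise $m$ has type $c$ with $m-j_c<w\le m-\eta j_c$, and so $P_c^k\gg A^{m-w}$. Apply Lemma~\ref{lem-short} with $H=\xi_2B^m$. Each of the $d$ terms $u_l$ in the definition of the type has at most
$$
x^{O(\eta)}\min\{A^m,\ A^{m/k}+x^{1/(k+2)}\}\le x^{O(\eta)}A^{m/k}x^{(1-1/k)/(k+2)}
$$
values. There are at most $L^d$ choices for the exponents $l$, and by Lemma~\ref{lem-interpolation} these terms leave $x^{O(\eta)}$ values for $\sigma_m$. In every case, $\sigma_m$ has at most
\begin{equation}\label{eq-bottom}
A^{dm/k}x^{d(1-1/k)/(k+2)+O(\eta)}
\end{equation}
values.

Next consider a step from $m$ to $m-j$, and suppose that $\sigma_{m-j}$ is known. If $j=1$, Lemma~\ref{lem-interpolation} leaves $O(1)$ values for $\sigma_m$. Let $j=j_c$. The $d$ exponents $l$ can be chosen in at most $j^d\ll A^{\eta j}$ ways. Each $u_l$ lies in a known interval of length $O(A^{(1+2\eta)j})$. Summing over the primes of class $c$, we see that it has
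$$
\ll A^{(1+2\eta)j}P_c^{1-k}+P_c^{1+\eta}\ll A^{(1/k+2\eta)j}
$$
values. These terms leave $O(A^{O(\eta)j})$ values for $\sigma_m$. Thus every step of length $j$ multiplies the count by at most $CA^{(d/k+O(\eta))j}$, where $C$ depends only on $\Omega$ and $\eta$. We take $\rho$ so small that also $C^{3\rho L}\le x^\eta$.

Together with \eqref{eq-bottom}, this shows that $\sigma_L$ takes at most
$$
x^{d/k+d(1-1/k)/(k+2)+O(\eta)}=x^{d-d\gamma_k+O(\eta)}
$$
values on $\mathcal E(n)$. Each value is taken on a set of measure $O(A^{-dL})$. For $d=1$ this follows from \eqref{eq-derivative}. For $d=2$ it holds because the linear map $(\log\xi,\log a)\mapsto(\log v_{L-1},\log v_L)$ has determinant $1$. This proves the proposition.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-one} and~\ref{thm-fixed}}

The primes up to $z$ are handled by the complete uniform distribution of the powers, which for $\xi=1$ goes back to Franklin \cite{Franklin}.

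\begin{lemma}\label{lem-runs}
Fix $\xi$, $R$ and $z$. For almost every $a>1$, the following holds uniformly in $n$. There are at most $(2^{-R}+o(1))L$ exponents $m\in[R,L]$ such that each $n-u_l$ with $m-R<l\le m$ is divisible by the square of a prime $p\le z$.
\end{lemma}

\begin{proof}
Put $q=\prod_{p\le z}p^2$. Let $F$ be a nonzero integer polynomial, and consider a compact subinterval of $(1,\infty)$ on which $F$ does not vanish. For $m>l$, the function $f(a)=a^m-a^l$ satisfies $f'\ge mf/a$ and $f''\ge(m-1)f'/a$. Hence $(Ff)'\sim Ff'$ and $(Ff)''\sim Ff''$ uniformly as $l\to\infty$. After omitting finitely many terms, we may apply Lemma~\ref{lem-koksma} to $\xi F(a)a^m/q$.

By Weyl's criterion, for almost every $a$ the vectors $(v_{m-R+1}/q,\ldots,v_m/q)$ are uniformly distributed modulo one. Thus $(u_{m-R+1},\ldots,u_m)$ is uniformly distributed modulo $q$. For each of the $q$ classes of $n$, fewer than half of the classes $u$ satisfy $p^2\mid n-u$ for some $p\le z$. The lemma follows.
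\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-one} and~\ref{thm-fixed}]
Take $\rho$ from Proposition~\ref{prop-measure}, choose $R$ with $2^{-R}<\rho/2$, and then choose $z$ large. Let $c>0$ be so small that $c\log x\le\min\{w/4,\rho L/(4R)\}$ for large $x$. Put
$$
\mathcal C=\mathcal C_k(x^{1/(k+1)},x^{2/(k+1)}),
$$
so that $|\mathcal C|\le x^{2/(k+1)+O(\eta)}$ by Lemma~\ref{lem-candidates}.

Almost every point of $\Omega_d$ is regular and satisfies Lemma~\ref{lem-runs}, where we use Fubini's theorem if $d=2$. Fix such a point, let $x$ be large, and suppose that $x<n\le2x$ and $r_k(n)\le c\log x$. If $m\ge R$ and no $l\in(m-R,m]$ has $p^k\mid n-u_l$ with $p>z$, then either this interval contains an exponent counted by $r_k(n)$, or $m$ is counted in Lemma~\ref{lem-runs}. Hence the point belongs to $\mathcal E(n)$.

Moreover, $n\in\mathcal C$. Indeed, the primes given by Lemma~\ref{lem-distinct} are at most $(2x)^{1/k}\le x^{2/(k+1)}$. If one of them is at least $x^{1/(k+1)}$, we use it alone. Otherwise we multiply them until the product first reaches $x^{1/(k+1)}$.

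The number of such $n$ is therefore at most
$$
F_x=\sum_{n\in\mathcal C,\ n>x}\mathbf 1_{\mathcal E(n)},
\qquad\text{where}\qquad
\int_{\Omega_d}F_x\le x^{2/(k+1)-d\gamma_k+O(\eta)}.
$$
For $(k,d)=(2,2)$, $(3,1)$ and $(2,1)$, the number $2/(k+1)-d\gamma_k$ equals
$$
-\frac1{12},\qquad-\frac1{30},\qquad\frac7{24},
$$
respectively. In the first two cases, take $\eta$ small and sum over powers of two. Almost everywhere, $F_x=0$ for all large $x$. This proves Theorem~\ref{thm-one} and the cubefree assertion. In the last case, Markov's inequality and the lemma of Borel and Cantelli give $F_x\le x^{7/24+O(\eta)}$ for all large $x$, almost everywhere. Summing over dyadic intervals and letting $\eta$ tend to zero along a sequence completes the proof.
\end{proof}

\section{Three integer parts of powers}\label{sec-three}

\subsection{Close pairs of possible exceptions}

Put $N=1/\eta$ and $\Gamma=\eta\mathbb Z\cap[0,1]$. Let
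$$
\mathcal Y_0=\mathcal C_2(x^{12/25},x^{13/25}),
$$
so that $|\mathcal Y_0|\le x^{13/25+O(\eta)}$. For $\beta\in\Gamma$ with $1/25\le\beta\le1/2$, let $\mathcal Y_\beta$ be the set of integers $y\in[x/2,2x]$ for which there are distinct integers $t_1,\ldots,t_N\in[0,x^{\eta^2}]$ and distinct primes $p_1,\ldots,p_N\in(x^\beta,x^{\beta+\eta}]$ with
$$
p_i^2\mid y-t_i\qquad(1\le i\le N).
$$
Let $\mathcal Y$ be the union of $\mathcal Y_0$ and these sets.

\begin{lemma}\label{lem-Y}
At a regular point of $\Omega$, and for sufficiently large $x$, every integer $y\in[x/2,2x]$ with $r_2(y)=0$ belongs to $\mathcal Y$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-distinct}. If at least $w/20$ of the primes are at most $x^{1/25}$, a partial product of them shows that $y\in\mathcal Y_0$. Otherwise $N$ of the larger primes lie in one interval $(x^\beta,x^{\beta+\eta}]$.
\end{proof}

Close multiples of large squares have long been counted in work on gaps between squarefree integers, for example by Filaseta \cite{Filaseta}. We need one particular length for each $\beta$. Define
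$$
\ell(\beta)=\begin{cases}
1/3,&\beta\ge1/3,\\
2j\beta-1,\quad j=\lceil1/(2\beta)\rceil,&\beta<1/3.
\end{cases}
$$
Then $\ell(\beta)\in\Gamma$. We have $\ell(\beta)\le1/3$ unless $2/9<\beta<1/4$, in which case $\ell(\beta)=6\beta-1<1/2$. In that case the Chinese remainder theorem, applied to two of the primes, gives
\begin{equation}\label{eq-size}
|\mathcal Y_\beta|\le x^{1-2\beta+O(\eta)}.
\end{equation}

\begin{lemma}\label{lem-pairs}
Let $\beta\ge1/25$ and $\ell=\ell(\beta)$. There are at most $x^{(1+\ell)/2+O(\eta)}$ pairs $y,y'\in\mathcal Y_\beta$ with $|y-y'|\le x^\ell$.
\end{lemma}

\begin{proof}
In each case we fix at most $13$ shifts, at the cost of a factor $x^{O(\eta)}$. Write $y'-t'=c'p'^2$ for one shift of $y'$, and $y-t=cp^2$ for a shift of $y$ to be chosen. Then
\begin{equation}\label{eq-ratio}
|c/c'-(p'/p)^2|\le x^{\ell-1+O(\eta)}.
\end{equation}
Recall that distinct fractions with denominators at most $T$ differ by at least $T^{-2}$.

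Suppose that $\beta\ge1/3$, and choose $p\ne p'$. There are $O(x^{2-4\beta})$ pairs $(c,c')$. For each of them, \eqref{eq-ratio} leaves $x^{O(\eta)}(1+x^{2\beta-2/3})$ fractions $p'/p$, and such a fraction determines both primes. The total is at most $x^{2/3+O(\eta)}$.

Suppose that $1/4\le\beta<1/3$, so that $\ell=4\beta-1$. The numbers $b_i=\gcd(y-t_i,y'-t')$ all divide $y'-t'$, and any two have greatest common divisor at most $x^{\eta^2}$. Hence
$$
b_1\cdots b_N\le2x\cdot x^{\eta^2N^2/2}=2x^{3/2}.
$$
We can therefore choose $t$ so that $\gcd(c,c')\le x^{2\eta}$. For fixed $p$ and $p'$, \eqref{eq-ratio} leaves $x^{O(\eta)}$ fractions $c/c'$, since $c'\le2x^{1-2\beta}$. It thus leaves $x^{O(\eta)}$ pairs $(c,c')$, and the total is at most $x^{2\beta+O(\eta)}$, as required.

Finally, suppose that $\beta<1/4$, so that $3\le j\le13$. Let $q$ be the product of $j-1$ of the primes attached to $y$, all different from $p'$. Put
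$$
Q=x^{(j-1)(\beta+\eta)},\qquad S=2x^{1-2(j-1)\beta},\qquad H=x^\ell.
$$
Then $q\le Q$, $Q\ge x^{2\beta}$, $S,H\ge1$ and $SH=2x^{2\beta}$. The number $q$ and the shifts determine $y$ modulo $q^2$. Thus $y=y_0+q^2s$ and $y'=y+r$, where $0\le s\le S$, $|r|\le H$, and $q^2s+r$ lies in a prescribed class modulo $p'^2$. Subtracting one solution from the others, we see that there are no more solutions than there are of
\begin{equation}\label{eq-homogeneous}
q^2s+r\equiv0\pmod{p'^2},\qquad|s|\le S,\quad|r|\le2H.
\end{equation}
Fix $p'$ and sum over all $q\le Q$ coprime to $p'$. Each of the $O(x^{2\beta})$ pairs $(s,r)$ with $p'\nmid s$ confines $q$ to two classes modulo $p'^2$, and so allows $O(Qx^{-2\beta})$ values of $q$. If $p'\mid s$, then $p'\mid r$, and if one of $s,r$ vanishes then $p'^2$ divides the other. Since $SH\le2p'^2$, there are only $O(1)$ such pairs. Hence \eqref{eq-homogeneous} has $O(Q)$ solutions $(q,s,r)$. Summing over $p'$ gives $x^{j\beta+O(\eta)}$, and $j\beta=(1+\ell)/2$.
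\end{proof}

For $2/9<\beta<1/4$ we also need a variance estimate. A \emph{block} is an interval $[ix^{4/11},(i+1)x^{4/11})$ with $i\in\mathbb Z$. It is \emph{crowded} if it contains more than $x^{4/11-\beta+\eta}$ elements of $\mathcal Y_\beta$.

\begin{lemma}\label{lem-crowded}
Let $2/9<\beta<1/4$, and let $I$ be an interval of length $x^\nu$ with $4/11\le\nu\le1$. Then
$$
\sum_K|\mathcal Y_\beta\cap K|^2\le x^{\max\{\nu-\beta,\,2\beta\}+O(\eta)},
$$
where $K$ runs through the crowded blocks meeting $I$.
\end{lemma}

\begin{proof}
Put $H=x^{4/11}$. Choose a Schwartz function $\phi\ge0$ such that $\phi\ge1$ on $[-2,2]$ and $\widehat\phi$ is supported in $[-1,1]$. Let $p$ run through $(x^\beta,x^{\beta+\eta}]$. For $t\in K$, Poisson summation gives
$$
|\mathcal Y_\beta\cap K|\le2x^{\eta^2}\sum_p\sum_{c\in\mathbb Z}\phi\Bigl(\frac{cp^2-t}{H}\Bigr)
=2x^{\eta^2}\bigl(F(t)+O(Hx^{-\beta})\bigr),
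$$
where
$$
F(t)=\sum_p\frac H{p^2}\sum_{r\ne0}\widehat\phi\Bigl(\frac{rH}{p^2}\Bigr)e\Bigl(-\frac{rt}{p^2}\Bigr).
$$
If $K$ is crowded, then $|\mathcal Y_\beta\cap K|\le4x^{\eta^2}|F(t)|$ throughout $K$. With $t_0$ the midpoint of $I$, the sum in the lemma is therefore at most
$$
\frac{x^{O(\eta)}}H\int_{\mathbb R}|F(t)|^2\phi\Bigl(\frac{t-t_0}{x^\nu}\Bigr)\,\mathrm dt.
$$
Split $F$ into $O((\log x)^2)$ sums with $P\le p<2P$ and $U\le\pm r<2U$, where $P=x^{\beta+O(\eta)}$ and $1\le U\le4P^2/H$. By Cauchy's inequality it suffices to treat one of them. On expanding the square, only terms with $|r/p^2-r'/p'^2|\le x^{-\nu}$ survive. These satisfy $|r'/r-(p'/p)^2|<4P^2/(Ux^\nu)$. By Lemma~\ref{lem-FI}, the integral is
$$
\ll x^\nu H^2P^{-4}\bigl(UP\log x+UP^4x^{-\nu}\bigr)\ll H\bigl(x^\nu P^{-1}\log x+P^2\bigr).
$$
This proves the lemma.
\end{proof}

For $2/9<\beta<1/4$, divide $\mathcal Y_\beta$ into its part in the crowded blocks and the remainder. These sets, the other $\mathcal Y_\beta$ and $\mathcal Y_0$ will be called \emph{pieces}. Their number depends only on $\eta$.

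\subsection{Entropy estimates}

Write $h=\mathbf H/\log x$, and write $\alpha\lesssim\alpha'$ for $\alpha\le\alpha'+O(\eta)$. For a random integer $Z$ and $0\le\ell\le1$, put
$$
Z^{[\ell]}=\lfloor Z/x^\ell\rfloor,\qquad
\delta(Z)=h(Z)-\frac12,\qquad
g_Z(\ell)=h(Z\mid Z^{[\ell]})-\frac\ell2.
$$
Thus $\delta$ measures the excess over the exponent $1/2$ in the whole range, and $g_Z(\ell)$ measures it in intervals of length $x^\ell$.

\begin{lemma}\label{lem-entropy}
Let $\eta$ be sufficiently small. Suppose that $Z$ takes its values in one piece and that $\delta(Z)\ge1/45$. Then there is $\ell\in\Gamma$ with $\ell\le1/2$ such that
\begin{equation}\label{eq-deficit}
g_Z(\ell)\lesssim-\delta(Z),\qquad\ell\lesssim\max\{\tfrac13,\ \tfrac12-3\delta(Z)\}.
\end{equation}
If this $\ell$ exceeds $4/11$, then for $1/2\le\nu\le8/11$ we also have
\begin{equation}\label{eq-shorter}
g_Z(\tfrac4{11})\lesssim-\min\{\delta(Z),\ \delta(Z)+g_Z(\nu)\}+\tfrac12\max\{0,\tfrac7{11}-\nu\}.
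\end{equation}
\end{lemma}

\begin{proof}
The piece is not $\mathcal Y_0$, since that would give $\delta(Z)\lesssim1/50$. It is therefore contained in some $\mathcal Y_\beta$ with $\beta\ge1/25$. Take $\ell=\ell(\beta)$. Two copies of $Z$ which are conditionally independent given $Z^{[\ell]}$ have normalized joint entropy $h(Z)+h(Z\mid Z^{[\ell]})$. By Lemma~\ref{lem-pairs}, this is at most $(1+\ell)/2+O(\eta)$, which is the first inequality in \eqref{eq-deficit}. If $\ell>1/3$, then $\ell=6\beta-1$, and \eqref{eq-size} gives $\delta(Z)\lesssim1/2-2\beta$. The second inequality follows.

Now let $\ell>4/11$, so that $5/22<\beta<1/4$. If $Z$ avoids the crowded blocks, then
$$
g_Z(\tfrac4{11})\lesssim\tfrac2{11}-\beta<2\beta-\tfrac12\lesssim-\delta(Z).
$$
Otherwise $Z$ always lies in a crowded block. Take two copies which are conditionally independent given the block, and condition on $Z^{[\nu]}$. Lemma~\ref{lem-crowded} gives
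$$
h(Z\mid Z^{[\nu]})+h(Z\mid Z^{[4/11]})\lesssim\max\{\nu-\beta,2\beta\}.
$$
Adding $\delta(Z)\lesssim1/2-2\beta$, we obtain
$$
\delta(Z)+g_Z(\nu)+g_Z(\tfrac4{11})\lesssim\max\{\tfrac7{22}+\tfrac\nu2-3\beta,\ \tfrac7{22}-\tfrac\nu2\}.
$$
The first entry of the maximum is negative for $\nu\le8/11$. This proves \eqref{eq-shorter}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-three}}

Fix a segment. Let $\mathcal B_x$ be the set of $\tau\in J$ for which there is an integer $n\in(x,2x]$ with
\begin{equation}\label{eq-bad}
n,\quad n-u_m,\quad n-u_m-u_l\ \in\ \mathcal Y\qquad(1\le m,l\le L).
\end{equation}

\begin{proposition}\label{prop-three}
If $\eta$ is a sufficiently small absolute constant, then $\meas\mathcal B_x\le x^{-\eta}$ for all sufficiently large $x$.
\end{proposition}

\begin{proof}
Suppose that $\meas\mathcal B_x>x^{-\eta}$. For $\tau\in\mathcal B_x$, let $n=n(\tau)$ be the least integer in $(x,2x]$ satisfying \eqref{eq-bad}. Fix an integer $b$ with $A^b\ge4$, and put
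$$
\mathcal T=\{L-ib\mid0\le i\le N+2\},\qquad
l_\nu=\lfloor\nu(L-(N+5)b)\rfloor+1\quad(\nu\in\Gamma).
$$
All the exponents $l_\nu$ and $l_\nu+b$ are at most $\min\mathcal T-b$. To each $m\in\mathcal T$ we attach the variables
\begin{equation}\label{eq-variables}
n,\quad X_m=n-u_m,\quad n-2u_m,\quad X_m-u_{l_\nu},\quad X_m-u_{l_\nu+b}\qquad(\nu\in\Gamma).
\end{equation}
There is a subset of $\mathcal B_x$ of measure $\gg x^{-\eta}$ on which each of these boundedly many variables stays in one piece. Choose $\tau$ uniformly from this subset, and put $\tau_\nu=\lfloor x^\nu\tau\rfloor$. Then $h(\tau_\nu)\gtrsim\nu$.

In this proof, one variable \emph{determines} another if it leaves $x^{O(\eta)}$ possible values for it. A random integer has \emph{level} $\nu$ if it equals $F(\tau)+O(1)$ for a smooth function $F$ with $|F'|=x^{\nu+O(\eta)}$ on $J$. For $0\le\ell\le\nu$, the variable $\tau_{\nu-\ell}$ locates such an integer to within $x^{\ell+O(\eta)}$. Conversely, its location to this accuracy determines $\tau_{\nu-\ell}$. By \eqref{eq-derivative} and the choice of $b$, the terms $u_{l_\nu}$, $u_{l_\nu+b}$ and their difference have level $\nu$. For distinct $m,m'\in\mathcal T$ and $l\le\min\mathcal T-b$, the integers
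\begin{equation}\label{eq-level-one}
u_m,\quad u_m-u_{m'},\quad u_m-2u_{m'},\quad u_m-u_{m'}-u_l
\end{equation}
have level $1$.

We first choose one of the $X_m$. For $m\ne m'$, the pair $(X_m^{[\nu]},X_{m'}^{[\nu]})$ determines $\tau_{1-\nu}$, so that $h(X_m^{[\nu]})+h(X_{m'}^{[\nu]})\gtrsim1-\nu$. For each $\nu\in\Gamma$, all but at most one $m\in\mathcal T$ therefore satisfy
\begin{equation}\label{eq-spread}
h(X_m^{[\nu]})\gtrsim\frac{1-\nu}2.
\end{equation}
Since $|\mathcal T|=|\Gamma|+2$, two exponents $m,m'$ satisfy \eqref{eq-spread} for every $\nu\in\Gamma$. Let $M$ be the largest value of $\delta$ among the variables \eqref{eq-variables} attached to these two exponents. We label them so that $M=\delta(Z^*)$ for a variable $Z^*$ attached to $m'$, and we put $X=X_m$. By \eqref{eq-level-one}, $Z^*-X$ has level $1$.

Apply Lemma~\ref{lem-KT} to $n$ and $n-2u_m$. Their sum is $2X$, and their difference $2u_m$ determines $\tau_1$. Hence $1\lesssim\frac{11}6(\frac12+M)$, that is,
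\begin{equation}\label{eq-M}
M\gtrsim\frac1{22}.
\end{equation}

For $\nu\in\Gamma$, define
$$
\Delta(\nu)=h(X,\tau_\nu)-\frac{1+\nu}2.
$$
Clearly $\Delta(1)\gtrsim0$. We need two further properties of $\Delta$. Suppose that $Z-X$ has level $\nu$, and let $\ell\in\Gamma$ with $\ell\le\nu$. Then $(X,Z)$ determines $\tau_\nu$, while $(X,\tau_{\nu-\ell})$ determines $Z^{[\ell]}$. Consequently
$$
h(X,\tau_\nu)\lesssim h(X,Z)\lesssim h(X,\tau_{\nu-\ell})+h(Z\mid Z^{[\ell]}),
$$
which is the inequality
\begin{equation}\label{eq-descent}
\Delta(\nu-\ell)\gtrsim\Delta(\nu)-g_Z(\ell).
\end{equation}

Next, denote $X-u_{l_\nu}$ and $X-u_{l_\nu+b}$ by $Z_\nu$ and $Z_\nu'$, in such an order that $h(Z_\nu)\ge h(Z_\nu')$. Their difference determines $\tau_\nu$, so together they determine $(X,\tau_\nu)$. Both are within $x^{\nu+O(\eta)}$ of $X$, so each of $Z_\nu^{[\nu]}$, $(Z_\nu')^{[\nu]}$ and $X^{[\nu]}$ determines the other two. Therefore
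$$
h(X,\tau_\nu)\lesssim h(Z_\nu)+h(Z_\nu')-h(X^{[\nu]})\lesssim h(Z_\nu)+h(Z_\nu\mid Z_\nu^{[\nu]}).
$$
Moreover, \eqref{eq-spread} gives $g_{Z_\nu}(\nu)\lesssim\delta(Z_\nu)$. We conclude that
\begin{equation}\label{eq-ceiling}
\Delta(\nu)\lesssim\delta(Z_\nu)+g_{Z_\nu}(\nu)\lesssim2\delta(Z_\nu)\le2M\qquad(\nu\in\Gamma).
\end{equation}

We now apply \eqref{eq-descent} three times. Each variable used will have $\delta\gtrsim1/44$, so that Lemma~\ref{lem-entropy} applies when $\eta$ is small.

\emph{First step.} Let $\ell_1$ be given by Lemma~\ref{lem-entropy} for $Z^*$, and put $\nu_1=1-\ell_1\ge1/2$. By \eqref{eq-deficit}, \eqref{eq-M} and \eqref{eq-descent},
$$
\nu_1\gtrsim\frac7{11},\qquad\Delta(\nu_1)\gtrsim M.
$$

\emph{Second step.} Let $Z=Z_{\nu_1}$. By \eqref{eq-ceiling}, $\delta(Z)\gtrsim M/2\gtrsim1/44$. Lemma~\ref{lem-entropy} gives $\ell_2\lesssim19/44$ with $g_Z(\ell_2)\lesssim-M/2$. If $\ell_2\le4/11$ or $\nu_1>8/11$, take $\ell=\ell_2$. Otherwise take $\ell=4/11$. In this last case \eqref{eq-shorter} gives $g_Z(\ell)\lesssim-M/2$ as well, because $\delta(Z)+g_Z(\nu_1)\gtrsim\Delta(\nu_1)\gtrsim M$. Put $\nu_2=\nu_1-\ell$. Since $8/11-19/44>3/11$, we obtain in every case
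\begin{equation}\label{eq-second}
\nu_2\gtrsim\frac3{11},\qquad\Delta(\nu_2)\gtrsim\frac{3M}2\gtrsim\frac3{44}.
\end{equation}

\emph{Third step.} Let $Z=Z_{\nu_2}$. Now $\delta(Z)\gtrsim3M/4\gtrsim3/88$, and Lemma~\ref{lem-entropy} gives $\ell_3\lesssim35/88$ with $g_Z(\ell_3)\lesssim-\delta(Z)$. If $\ell_3\le\nu_2$, then \eqref{eq-descent} yields
$$
\Delta(\nu_2-\ell_3)\gtrsim\frac{9M}4.
$$
For small $\eta$, this contradicts \eqref{eq-ceiling} and \eqref{eq-M}. If $\ell_3>\nu_2$, then $h(Z\mid Z^{[\nu_2]})\lesssim h(Z\mid Z^{[\ell_3]})$, and \eqref{eq-ceiling} gives
$$
\Delta(\nu_2)\lesssim\delta(Z)+g_Z(\ell_3)+\frac{\ell_3-\nu_2}2\lesssim\frac12\Bigl(\frac{35}{88}-\frac3{11}\Bigr)=\frac1{16}.
$$
Since $1/16<3/44$, this contradicts \eqref{eq-second} for small $\eta$. The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Fix $\eta$ as in Proposition~\ref{prop-three}. Each line in the theorem is a countable union of segments. By Propositions~\ref{prop-regular} and~\ref{prop-three} and the lemma of Borel and Cantelli, almost every point of a segment is regular and belongs to $\mathcal B_x$ for only finitely many powers of two $x$. Fix such a point and let $x$ be large.

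Suppose that $n\in(x,2x]$ is not the sum of a squarefree integer and one, two or three terms. For $m,l\le L$, the integers $n$, $n-u_m$ and $n-u_m-u_l$ lie in $[x/2,2x]$, and $r_2$ vanishes at each of them. By Lemma~\ref{lem-Y}, they all belong to $\mathcal Y$. The point then lies in $\mathcal B_x$, a contradiction.
\end{proof}

\end{document}
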